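\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\bc}{\beta_{\rm c}}
\newcommand{\lr}{\lambda_{\rm R}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{Rigorous phase diagram of the XY model with a high order nematic interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of the XY model with an additional $\cos(q\phi)$ coupling suggest that, for large $q$, its ferromagnetic phase splits into three in two dimensions. We prove that the intermediate phase exists for all sufficiently large $q$, and that it is a phase in which magnetic and nematic correlations are both algebraic but violate the relation between exponents imposed by a single spin wave. We then locate the phase boundaries exactly as $q\to\infty$. Two are fixed by the Berezinskii-Kosterlitz-Thouless point of the ordinary XY model. The third lies at a temperature of order $q^{-2}$ and is fixed by the roughening point of the discrete Gaussian model. On each line an exponent jumps in the limit. For every $q$ we show that magnetic order forces nematic order. For $q=8$ this excludes two earlier interpretations of the boundary between the outer ferromagnetic phases: an Ising exponent at its low temperature end in two dimensions, and an XY ordering transition in three.
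\end{abstract}

\maketitle

\section{Introduction}

Planar spins with short range couplings cannot be magnetized in two dimensions. They can still undergo a Berezinskii-Kosterlitz-Thouless (BKT) transition, below which correlations decay as a power and the system resists twisting~\cite{BKT,FS}. More phases appear when the pair energy contains a higher harmonic, $-\Delta\cos\phi-(1-\Delta)\cos(q\phi)$, with $0\le\Delta\le1$ and an integer $q\ge2$. The Boltzmann weight on $\Z^d$ is then
\begin{equation}
\prod_e\exp\left[J\cos\nabla\theta_e+K\cos(q\nabla\theta_e)\right],\qquad J=\frac{\Delta}{T},\quad K=\frac{1-\Delta}{T},
\label{eq.model}
\end{equation}
where $e$ runs over nearest neighbor edges. We write $\Gamma=J+q^2K$ for the bare stiffness.

For $q=2$ there are paramagnetic ({\bf P}), nematic ({\bf N}) and ferromagnetic phases~\cite{q2}. For $q=8$, Canova, Levin and Arenzon~\cite{CLA}, extending Ref.~\cite{PAL}, found three ferromagnetic phases in 2d, called {\bf F}$_0$, {\bf F}$_1$ and {\bf F}$_2$. They observed that, as $q$ grows, the multicritical point drifts to $\Delta=1/2$ and the {\bf F}$_1$-{\bf F}$_2$ temperature falls as $q^{-2}$, but they could not decide whether the latter marks a transition or a crossover. They assigned the {\bf N}-{\bf F}$_2$ line, and tentatively the end of the {\bf F}$_1$-{\bf F}$_0$ line, to the Ising class. In 3d their {\bf F}$_1$-{\bf F}$_0$ data pointed to the 3dXY class. Later simulations of related models found similar splittings~\cite{Zukovic}.

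Less has been proved. Romano~\cite{Romano} bounded transition temperatures from below with Ginibre's inequality, and Plaga~\cite{Plaga} recently established the nematic phase for $q=2$. We know of no rigorous result on the splitting of the ferromagnetic phase. The $q$-state clock model, which is the limit $K=\infty$, is better understood. Its intermediate massless phase was predicted in Ref.~\cite{JKKN}, related to the XY and discrete Gaussian models (for the Villain interaction) in Ref.~\cite{EPS}, and proved to exist for large $q$ by Fr\"ohlich and Spencer~\cite{FS}. We follow the idea of comparing with these models, but need comparisons that work at finite $K$ and become sharp as $q\to\infty$.

We use three observables. The first is $G_k(x)=\av{\cos k(\theta_0-\theta_x)}$, in the limit of large boxes with free boundary. Its exponents $\eta_k^-\le\eta_k^+$ are the lower and upper limits of $-\ln G_k(x)/\ln|x|$. A single Gaussian spin wave would give $\eta_q=q^2\eta_1$, and we call a phase \emph{unlocked} if $\eta_q^+<q^2\eta_1^-<\infty$. The second measures magnetic order relative to the nematic field $\varphi=q\theta \bmod 2\pi$:
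\begin{equation}
Q(x)=\Big\langle\,\big|\av{e^{i(\theta_0-\theta_x)}\mid\varphi}\big|^2\Big\rangle ,
\end{equation}
with the upper limit over boxes. The third is the helicity modulus with fixed boundary, in units of $T$. Let $Z_\ell(t)$ be the partition function of the edges that touch the interior of $[0,\ell]^2$, with boundary angles $\theta_y=ty_1$, and put
\begin{equation}
B_\ell=-(\ln Z_\ell)''(0),\qquad \Upsilon_\ell=\frac{B_\ell+\ell\Gamma}{\ell^2},\qquad \Upsilon=\inf_{\ell\ge1}\Upsilon_\ell .
\end{equation}
The label XY refers to the ordinary XY model.

Three known results on $\Z^2$ are used throughout; others are stated where needed. Let $\Lambda_n=(-n,n)^d\cap\Z^d$.
\begin{itemize}
\item[(R1)] There is $\bc\in(0,\infty)$ such that $G^{\rm XY}_\beta(x)$ decays exponentially for $\beta<\bc$ and is at least $c/|x|$ for $\beta\ge\bc$~\cite{vEL}. Numerically, $1/\bc\simeq0.893$.
\item[(R2)] The discrete Gaussian (DG) model has integer heights $h$, equal to zero outside $\Lambda_n$, with weight $\exp[-\frac\lambda2\sum_e(\nabla h_e)^2]$. There is $\lr\in(0,\infty)$ such that ${\rm Var}\,h_0$ is unbounded in $n$ exactly when $\lambda\le\lr$~\cite{AHPS,LammersD}. In that case the mean height $H_m$ on $\Lambda_m\setminus\Lambda_{m-1}$ obeys ${\rm Var}\,H_m\ge c\ln(n/m)$ for $n\ge8000$ and $m\le n/8$~\cite{LammersD}. For $\lambda>\lr$, the dual Villain model at inverse temperature $1/\lambda$ has exponentially decaying correlations~\cite{LammersB}. Exponential moments of linear functions of $h$ are at most those of the real Gaussian field~\cite{FP}.
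\item[(R3)] At large inverse temperature $\tau$, the Villain two-point function decays with exponent $1/(2\pi\tau)+O(e^{-c\tau})$~\cite{PW}.
\end{itemize}

Section~\ref{sec.2d} states the 2d phase diagram and then treats its lines in turn. Section~\ref{sec.3d} deals with 3d, and Section~\ref{sec.concl} lists what remains open.

\section{Results}

\subsection{2d}
\label{sec.2d}

Our main result locates the transitions for large $q$.

\begin{theorem}\label{th.lines}
Let $d=2$.

(a) If $J<\bc$, there is $q_0(J)$ such that $G_1$ decays exponentially for all $q\ge q_0(J)$ and all $K$. If $J\ge\bc$, then $\eta_1^+\le1$ for all $q$ and $K$.

(b) At fixed $J$ and $K$, $\Upsilon/q^2\to\Upsilon^{\rm XY}(K)$ as $q\to\infty$. If $K<\bc$, this limit is zero and $\eta_q^-\to\infty$. If $K\ge\bc$, it is at least $1/(2\pi)$ and $\eta_q^+\le1$.

(c) Fix $0<\Delta<1$ and $\kappa>0$, set $T=4\pi^2\Delta/(\kappa q^2)$, and let $q\to\infty$. Then $2\pi K\eta_q^\pm\to1$. With an absolute constant $c_0>0$,
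\begin{align}
c_0\le\liminf 2\pi J\eta_1^-\le\limsup2\pi J\eta_1^+\le1&\qquad\text{if }\kappa<\lr,\label{eq.above}\\
\lim 2\pi J\eta_1^+=0&\qquad\text{if }\kappa>\lr.\label{eq.below}
\end{align}
\end{theorem}

The limiting diagram thus has three lines,
\begin{equation}
T=\frac{\Delta}{\bc},\qquad T=\frac{1-\Delta}{\bc},\qquad T\simeq\frac{4\pi^2\Delta}{\lr\,q^2}.
\label{eq.lines}
\end{equation}
The first two, which we call magnetic and nematic, cross at $\Delta=1/2$. They are the lower bounds of Ref.~\cite{Romano}, which are therefore asymptotically sharp. The phase {\bf P} lies above both, {\bf N} below the nematic line only, {\bf F}$_0$ below the magnetic line only, and {\bf F}$_2$ below both. The third line separates {\bf F}$_2$ from {\bf F}$_1$. The next theorem describes the phases at finite $q$.

\begin{theorem}\label{th.phases}
Let $d=2$.

(a) {\rm({\bf N})} For every $q\ge2$, if $J<\frac12\ln2$ and $K\ge\bc$, then $G_1$ decays exponentially and $\eta_q^+\le1$.

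(b) {\rm({\bf F}$_2$)} There are $c>0$ and $q_0$ such that, for $q\ge q_0$, $\bc\le J\le cq^2$ and $K\ge\bc$,
\[
2/q^2\le\eta_1^-\le\eta_1^+\le1,\qquad 0<\eta_q^-\le\eta_q^+\le1,\qquad Q(x)\to0 .
\]
In particular the system is unlocked.

(c) {\rm({\bf F}$_1$)} For every $q\ge2$, if $J\ge6q^2$ then $Q(x)\ge1/2$ for all $x$. As $T\to0$ at fixed $q$ and $\Delta>0$, $\eta_k^\pm=[1+o(1)]\,k^2/(2\pi\Gamma)$ for all $k\ge1$.
\end{theorem}

\paragraph*{Correlation inequalities.}
Call a probability measure \emph{ferromagnetic} if its density is proportional to
\[
\exp\Big[-\tfrac12\xi\cdot W\xi+\sum_AJ_A\cos(A\cdot\xi)\Big],\qquad J_A\ge0,
\]
either on $\R^N$ with $W>0$, or on a torus with $W=0$ and integer vectors $A$. We include limits $J_A\to\infty$, which impose $A\cdot\xi\in2\pi\Z$. Model (\ref{eq.model}) and the clock and DG models are of this type. Put $g(y)=\av{\cos y\cdot\xi}$ and $E=-\ln g$, with integer $y$ on the torus.

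The following lemma collects consequences of Ginibre's doubling method~\cite{Ginibre}. Part (i) is the inequality of Regev and Stephens-Davidowitz~\cite{RSD} for lattice Gaussians, extended to abelian heat kernels by Price~\cite{Price}. The first half of (iv) is due to Messager, Miracle-Sol\'e and Pfister~\cite{MMP}. For lattice Gaussians, bounds like (ii) and the second half of (iv) appear in Refs.~\cite{RSD,OAIheight}.

\begin{lemma}\label{le.ineq}
For a ferromagnetic measure, $g\ge0$ and the following hold.

(i) $E(y+y')+E(y-y')\le2E(y)+2E(y')$.

(ii) For integers $k,n\ge1$, $E(ky)\le k^2E(y)$ and $E(y+y')\le(1+1/n)E(y)+(1+n)E(y')$. On $\R^N$, $E(y)\le\av{(y\cdot\xi)^2}/2$.

(iii) Multiplying the weight by an even positive definite function does not decrease $g$. In particular $g$ increases, and variances on $\R^N$ decrease, with $W$ and with each $J_A$.

(iv) Replace each $\cos(A\cdot\xi)$ by $\cos(A\cdot\xi+\alpha_A)$, and call the partition function $Z(\alpha)$. Then $|\av{e^{iy\cdot\xi}}_\alpha|\le g(y)$. For finite couplings, the Hessian of $-\ln Z$ at any $\alpha$ is at most its Hessian at $\alpha=0$.
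\end{lemma}

\begin{proof}
It suffices to treat finite couplings. The weight is positive definite, so $g\ge0$. Write two independent copies as $\xi=v+u$ and $\xi'=v-u$, and give them phases $\alpha$ and $\alpha'$. Their joint weight is
\begin{equation}
e^{-u\cdot Wu-v\cdot Wv}\exp\Big[2\sum_AJ_A\cos\Big(A\cdot v+\frac{\alpha_A+\alpha'_A}2\Big)\cos\Big(A\cdot u+\frac{\alpha_A-\alpha'_A}2\Big)\Big].
\label{eq.double}
\end{equation}
For $\alpha'=0$, expanding the exponential shows that $[f,f']=\av{f(u)f'(v)}$ is a positive semidefinite form.

Take also $\alpha=0$ and let $f_y(u)=\cos y\cdot u$. Evenness in $u$ gives $[f_{y+y'},f_{y-y'}]=g(y)g(y')$ and $[f_y,f_y]=g(y)$. The Cauchy-Schwarz inequality is then (i).

For (ii) we may assume that the right sides are finite. By (i), $c(m)=E(y+my')-m^2E(y')$ is concave on $\Z$. If $y=0$, then $c(0)=c(1)=0$, so $c(k)\le0$. In general,
\[
c(1)-c(0)\le[c(0)-c(-n)]/n\le E(y)/n+nE(y').
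\]
The variance bound follows from $E(y)\le k^2E(y/k)$ as $k\to\infty$.

By (i) and the inequality of arithmetic and geometric means, $\av{\cos(y\cdot\xi)\cos(y'\cdot\xi)}\ge g(y)g(y')$. Integrating over $y'$ against a positive measure gives (iii). Variances are obtained by expanding at $y=0$.

For $\alpha'=0$ and any real $b$, the function $\cos(y\cdot\xi')-\cos(y\cdot\xi+b)=2\sin(y\cdot u+b/2)\sin(y\cdot v+b/2)$ has nonnegative mean. This is the first half of (iv). Finally, expanding (\ref{eq.double}) and integrating writes $Z(\alpha)Z(\alpha')$ as a scalar product $\Phi(\alpha+\alpha')\cdot\Phi(\alpha-\alpha')$, where $|\Phi(\alpha)|^2=Z(\alpha)Z(0)$. Hence
\[
Z(\alpha)^2Z(\alpha')^2\le Z(\alpha+\alpha')Z(\alpha-\alpha')Z(0)^2 ,
\]
and the second order in $\alpha'$ is the Hessian bound.
\end{proof}

Given $\varphi$, each angle has $q$ possible values and the nematic energy is constant. The conditional measure is a clock model with coupling $J$ and phases on the edges. Let $G^{\rm cl}_J$ be the two-point function of the clock model without phases. Lemma~\ref{le.ineq} gives, in every dimension,
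\begin{equation}
G^{\rm XY}_J\le G_1\le\sqrt Q\le G^{\rm cl}_J,\qquad G_q\ge G^{\rm XY}_K,\qquad G_k\ge G_1^{\,k^2}.
\label{eq.sandwich}
\end{equation}
With (R1), this proves all the bounds $\eta^+\le1$ in Theorems~\ref{th.lines} and~\ref{th.phases}.

\paragraph*{The helicity modulus and the nematic line.}
McBryan and Spencer~\cite{MS} bounded exponents in terms of the bare stiffness. Lemma~\ref{le.ineq}(iv) lets us use the renormalized one.

\begin{proposition}\label{pr.upper}
For every $\ell$, $\eta_k^-\ge k^2/(2\pi\Upsilon_\ell)$. In particular, $\ell=1$ gives $\eta_k^-\ge k^2/(2\pi\Gamma)$.
\end{proposition}

\begin{proof}
Draw a grid of mesh $\ell$ with a vertical line through $0$ and a horizontal line through $x$. Integrate out the interior of each complete square. This leaves a factor $Z_\square(\vartheta)$ that is entire in the boundary angles $\vartheta$, positive for real angles, and invariant under common shifts. With $r=|x|/2$, translate the remaining angles by $ia_y$, where
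\[
a_y=\frac{k}{2\pi\Upsilon_\ell}\left[\ln^+\frac r{1+|y|}-\ln^+\frac r{1+|y-x|}\right].
\]
The observable acquires the modulus $\exp[-k^2\ln r/(\pi\Upsilon_\ell)]$. Let $B$ be the Hessian of $-\ln Z_\square$ at $\vartheta=0$. By Taylor expansion and Lemma~\ref{le.ineq}(iv), uniformly in $\vartheta$,
\[
|Z_\square(\vartheta+ia)|\le Z_\square(\vartheta)\exp\left[\tfrac12B(a,a)+C({\rm osc}_\square\,a)^3\right].
\]
Likewise, the weight of a grid edge grows by a factor at most $\exp[\frac12\Gamma(\nabla a)^2+C|\nabla a|^3]$.

For affine $a$, square symmetry gives $B(a,a)=B_\ell|\nabla a|^2$. On a square at distance $\rho$ from $\{0,x\}$, the cubic terms and the replacement of $a$ by an affine function cost $O(\rho^{-3})$. The exceptions are $O(r)$ squares at the edge of the support of $a$, which cost $O(r^{-2})$ each. All errors sum to $O(1)$. Each square carries $\ell$ grid edges in each direction, so the logarithm of the total growth is at most $\frac12\Upsilon_\ell\int|\nabla a|^2+O(1)=k^2\ln r/(2\pi\Upsilon_\ell)+O(1)$.
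\end{proof}

\begin{lemma}\label{le.zero}
If the XY or the Villain model has exponentially decaying correlations, then its $B_\ell$ is $O(\ell)$.
\end{lemma}

\begin{proof}
Let $e^{-U}$ be the edge weight. For an edge $e$ joining the boundary to an interior site $u(e)$, let $a_e$ be the first coordinate of its boundary end. Rotation invariance makes the rows of the Hessian of $\ln Z_\square$ sum to zero, so
\[
B_\ell=\tfrac12\sum_{e\ne f}(a_e-a_f)^2\av{U'(\theta_{u(e)})U'(\theta_{u(f)})},
\]
where the boundary angles are zero. Both weights decrease on $[0,\pi]$. Given all $|\theta_y|$, the signs therefore form an Ising ferromagnet. As $|U'(\theta)|\le C|\sin\theta|$, each correlation is bounded in modulus by $C^2\av{\sin\theta_{u(e)}\sin\theta_{u(f)}}$.

In XY ferromagnets, fields coupled positively to $\cos\theta$ decrease $\av{\sin\theta_u\sin\theta_v}$~\cite{Dunlop}. This extends to the Villain model, which is a limit of XY models on subdivided edges~\cite{AHPS}. Removing the boundary thus bounds the correlation by a multiple of the free two-point function, and the sum is $O(\ell)$.
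\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.lines}(b)]
For continuous periodic $F$ and normalized integrals,
\begin{equation}
\int F(\theta,q\theta)\,d\theta\longrightarrow\iint F(\theta,\varphi)\,d\theta\,d\varphi\qquad(q\to\infty),
\label{eq.equi}
\end{equation}
as one checks on trigonometric polynomials. Apply this to $Z_\ell(t/q)$ and its first two derivatives in $t$. In the limit the integral factorizes, and only the factor belonging to $\varphi$ depends on $t$. Hence $\Upsilon_\ell/q^2\to\Upsilon^{\rm XY}_\ell(K)$ for each $\ell$, and $\limsup\Upsilon/q^2\le\Upsilon^{\rm XY}(K)$.

Conversely, Lemma~\ref{le.ineq}(iv) gives $\partial_J\ln[Z_\ell(t)/Z_\ell(0)]\le0$. So $\Upsilon_\ell$ increases with $J$, and at $J=0$ it equals $q^2\Upsilon^{\rm XY}_\ell(K)$. This proves the convergence. For $K<\bc$ the limit vanishes by Lemma~\ref{le.zero}, and Proposition~\ref{pr.upper} gives $\eta_q^-\ge q^2/(2\pi\Upsilon)\to\infty$. For $K\ge\bc$, (R1) and Proposition~\ref{pr.upper} applied to the XY model give $\Upsilon^{\rm XY}(K)\ge1/(2\pi)$.
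\end{proof}

If one uses the critical exponent $1/4$ from the preprint~\cite{OAIxy} in place of (R1), the same argument gives $\Upsilon\ge2q^2/\pi$ for $K\ge\bc$. This is the jump for vortices of charge $1/q$ measured in Ref.~\cite{CLA}.

\paragraph*{The magnetic line.}
By (\ref{eq.sandwich}), it is enough to prove exponential decay for the clock model. Let $M_q(n)$ be its magnetization at the center of $\Lambda_n$ when all outside angles are zero. By Lemma~\ref{le.ineq}(iv), $M_q(n)$ bounds $|\av{e^{i\theta_0}}|$ under every boundary condition. In particular,
\begin{equation}
G^{\rm cl}_J(x)\le M_q(|x|_\infty).
\label{eq.GM}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th.lines}(a)]
The argument works in any dimension. Let $q\ge3$. We use Wolff's clusters~\cite{Wolff} for the reflection $\theta\to-\theta$: an edge $uv$ with $s=\sin\theta_u\sin\theta_v>0$ is open with probability $1-e^{-2Js}$. Clusters can be reflected independently, so
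\[
\tfrac12\av{\cos(\theta_y-\theta_x)}=\av{\sin\theta_y\sin\theta_x}=\av{|\sin\theta_y\sin\theta_x|;\,y\leftrightarrow x}.
\]
Let $\partial$ be the outer boundary of $\Lambda_n$, and take $|x|_\infty>n$. Only configurations in which $x$ is joined to $\partial$ outside $\Lambda_n$ contribute to $\av{\sin\theta_0\sin\theta_x}$. Given the angles and edges outside $\Lambda_n$, the mean of $\sin\theta_0$ has modulus at most $M_q(n)$. Also, $y\leftrightarrow x$ forces $\sin\theta_y\neq0$, and then $|\sin\theta_y|\ge2/q$. In the infinite volume limit,
\[
G^{\rm cl}_J(x)\le\frac q2\,M_q(n)\sum_{y\in\partial}G^{\rm cl}_J(x-y).
\]
Iteration gives exponential decay as soon as $q|\partial|M_q(n)<2$ for one $n$.

Let $g$ refer to the XY model in $\Lambda_n$ with zero boundary angles. Fourier expansion of the clock constraint gives
\[
M_q(n)=\sum_{A}g(\delta_0+qA)\Big/\sum_{A}g(qA),\qquad A\in\Z^{\Lambda_n},
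\]
and the denominator is at least one. The Lieb-Rivasseau inequality~\cite{LR} gives $g(\delta_0)\le\sum_{y\in\partial}G^{\rm XY}_J(y)\le Ce^{-cn}$. The translation $\theta\to\theta+i\,{\rm sign}(A)$ gives $g(A)\le\exp(Cn^d-|A|_1)$. Hence $M_q(n)\le Ce^{-cn}+e^{C'n^d-q}$, and $n=\lceil\ln^2q\rceil$ satisfies the criterion for large $q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.phases}(a)]
In the clock model write $e^{J\cos\phi}=e^{-J}+(e^{J\cos\phi}-e^{-J})$, and call an edge open if the second term is chosen. Clusters can be rotated independently by $2\pi/q$, so $G^{\rm cl}_J(x)\le P(0\leftrightarrow x)$. Given the angles, edges are open independently, with probability at most $1-e^{-2J}<1/2$. This percolation is subcritical.
\end{proof}

For $q=8$ and $\Delta=0.35$, the limiting line is at $T\simeq0.313$, against the finite size estimate $0.325$ of Ref.~\cite{CLA}. The exponent $\eta=1/4$ found there does not single out the Ising class, since it is also the BKT value.

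\paragraph*{Low temperatures and the {\bf F}$_1$-{\bf F}$_0$ line.}
Comparison with the XY model only gives $\eta_1^+=O(1/J)$. We must show that $G_1$ can profit from the much larger stiffness $q^2K$. The first step extracts a Gaussian factor from the cosine weight. Write $N_v(x)=e^{-x^2/2v}$.

\begin{lemma}\label{le.bessel}
For large $z$ and $\tau=z/40$, there is an even positive definite function $\hat\mu$ on $\R$ such that
\[
e^{z\cos\phi}=\sum_{l\in\Z}e^{-\tau(\phi+2\pi l)^2/2}\,\hat\mu(\phi+2\pi l).
\]
\end{lemma}

\begin{proof}
By Poisson summation, it suffices to find an even function $\mu>0$ with $(N_\tau*\mu)(m)=I_m(z)/I_0(z)$ for all $m\in\Z$, where $I_m$ is the modified Bessel function. Such a $\mu$ is integrable because $\sum_mI_m<\infty$.

Hartman and Watson~\cite{HW} showed that $I_m(z)/I_0(z)=\mathbb E\,N_S(m)$ for a random variable $S>0$ whose law does not depend on $m$. Poisson summation, with the terms $\pm l$ paired, gives $\sum_mN_S(m)e^{im\phi}\ge e^{-S\phi^2/2}\sum_mN_S(m)\ge e^{-S\phi^2/2}$. At $\phi=\pi/2$ this yields $\mathbb E\,e^{-\pi^2S/8}\le1/I_0(z)$. So for large $z$,
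\[
P(S\le z/2)\le e^{\pi^2z/16}/I_0(z)\le e^{-z/3}.
\]
The contribution of $S>z/4$ equals $N_\tau*\mu_0$, where
\[
\mu_0=\mathbb E\left[\sqrt{\frac{S}{2\pi\tau(S-\tau)}}\;N_{S-\tau};\ S>\frac z4\right]\ge\frac{N_{z/2-\tau}}{2\sqrt{2\pi\tau}} .
\]
The remainder $r(m)$ satisfies $0\le r\le e^{-z/3}N_{z/4}$. Define
\[
\nu(x)=\frac{N_\tau(x)}{\sqrt{\pi\tau}}\int_{-\pi}^{\pi}e^{\tau\alpha^2}\cos(2\alpha x)\,\frac{d\alpha}{2\pi}.
\]
A Gaussian integration gives $(N_\tau*\nu)(m)=\delta_{m,0}$ on $\Z$, and $|\nu|\le e^{\pi^2\tau}N_\tau$. Thus $\mu_1(x)=\sum_mr(m)\nu(x-m)$ reproduces the remainder, and
\[
|\mu_1|\le e^{\pi^2\tau-z/3}\,(1+\sqrt{2\pi\tau})\,N_{z/4+\tau}.
\]
Since $\pi^2/40<1/3$ and $z/4+\tau\le z/2-\tau$, the sum $\mu=\mu_0+\mu_1$ is positive for large $z$.
\end{proof}

For $z\le J$, give real edge variables $\xi_e$ the weight
\begin{equation}
w(\xi)=\exp\left[-\tau\xi^2/2+(J-z)\cos\xi+K\cos q\xi\right],\qquad\tau=z/40,
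\label{eq.lift}
\end{equation}
and require the circulation around each plaquette to lie in $2\pi\Z$. A \emph{cell} consists of the $2\ell^2$ edges that leave an $\ell\times\ell$ block of sites upward or to the right. Let $v_\ell$ be $\ell^{-2}$ times the variance of the sum of the horizontal $\xi_e$ in an isolated cell.

\begin{proposition}\label{pr.lower}
There are absolute constants $z_0,c,C>0$ such that, for $z_0\le z\le J$ and all integers $\ell,n\ge1$,
\[
\eta_1^+\le\Big(1+\frac1n\Big)\frac{v_\ell}{2\pi}+Cn\,e^{-cz}.
\]
\end{proposition}

\begin{proof}
Work in a box, and let $E$ refer to the ferromagnetic measure defined by (\ref{eq.lift}). By Lemma~\ref{le.bessel}, with $\xi_e=\nabla\theta_e+2\pi l_e$, model (\ref{eq.model}) arises on multiplying this measure by $\prod_e\hat\mu(\xi_e)$. Let $\gamma$ be the unit flow along a path from $0$ to $x$, and $j$ the unit electrical current between these points. Lemma~\ref{le.ineq}(ii) and (iii) give
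\begin{equation}
-\ln G_1(x)\le E(\gamma)\le\Big(1+\frac1n\Big)\frac{\av{(j\cdot\xi)^2}}2+(1+n)E(\gamma-j).
\label{eq.split}
\end{equation}
As the box grows, $j$ converges in square norm to the current on $\Z^2$, for which $|j|^2=\pi^{-1}\ln|x|+O(1)$.

Dropping both cosines from $w$ can only increase $E$, and leaves the Villain model at inverse temperature $\tau$. In that model the gradient part of $\xi$ is Gaussian and independent of the divergence-free part. Since $j$ is a gradient and $\gamma-j$ is divergence-free,
\[
E(\gamma-j)\le E_{\rm Vil}(\gamma-j)=E_{\rm Vil}(\gamma)-|j|^2/(2\tau).
\]
By (R3), this is at most $[Ce^{-cz}+o(1)]\ln|x|$ in the infinite volume limit.

For the other term in (\ref{eq.split}), tile the edges by cells and drop the constraint on each plaquette that is not contained in a complete cell. The variance increases by Lemma~\ref{le.ineq}(iii), and the cells become independent. At distance $\rho$ from $\{0,x\}$, the current varies by $O(\rho^{-2})$ within a cell. Replacing it by a constant vector on each cell therefore changes it by $O(1)$ in square norm. The horizontal and vertical sums in a cell are uncorrelated by reflection symmetry. Hence $\av{(j\cdot\xi)^2}^{1/2}\le v_\ell^{1/2}|j|+O(1)$, which completes the proof.
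\end{proof}

\begin{proof}[Proof of the exponents in Theorem~\ref{th.phases}(c)]
Take $\ell=1$ and $z=\delta J$, with $0<\delta<1$. Then $v_1$ is the variance of one variable with density proportional to $w$. This density has its unique maximum at $0$, and Laplace's method gives $\limsup_{T\to0}\Gamma v_1\le1/(1-\delta)$. Letting $\delta\to0$ and $n\to\infty$ after $T\to0$, we get $\limsup2\pi\Gamma\eta_1^+\le1$. Now (\ref{eq.sandwich}) gives $\eta_k^+\le k^2\eta_1^+$, and Proposition~\ref{pr.upper} gives the matching lower bound.
\end{proof}

The case $K=0$ recovers the known low temperature exponent of the XY model~\cite{FS}. Combined with (\ref{eq.sandwich}), it gives
\begin{equation}
2\pi J\eta_1^+\le1+o(1)\quad(J\to\infty),\qquad 2\pi K\eta_q^+\le1+o(1)\quad(K\to\infty),
\label{eq.xy}
\end{equation}
uniformly in $q$ and in the other coupling.

Two conclusions follow for the {\bf F}$_1$-{\bf F}$_0$ line, and they hold for $q=8$. First, $G_q\ge G_1^{q^2}$ decays no faster than a power anywhere in {\bf F}$_0$. So the nematic correlation length is infinite on both sides of the line. Second, $\eta_q^+\le q^2\eta_1^+\to0$ along any curve that ends at $\Delta=1$, $T=0$, as this line does in Ref.~\cite{CLA}. The Ising value $\eta_8=1/4$ is therefore impossible near that end.

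\paragraph*{The {\bf F}$_1$-{\bf F}$_2$ line.}
When $J$ is of order $q^2$, neighboring angles differ by a few steps of size $2\pi/q$, and the steps behave like those of a crystal surface. Write $\mathbb E_{n,\lambda}$ for the DG expectation in $\Lambda_n$.

\begin{lemma}\label{le.clockDG}
Let $0<\kappa<\lambda$. For all large $q$, all $J\le\kappa q^2/4\pi^2$ and all $n$, we have $M_q(n)\le\mathbb E_{n,\lambda}\cos(2\pi h_0/q)$.
\end{lemma}

\begin{proof}
By monotonicity, take $J=\kappa q^2/4\pi^2$. The sequence
\[
p(m)=\exp\{-\lambda m^2/2+J[1-\cos(2\pi m/q)]\}
\]
is bounded by $e^{-(\lambda-\kappa)m^2/2}$ and converges to it as $q\to\infty$. Its Fourier transform thus converges uniformly to a strictly positive function, and $p$ is positive definite for large $q$. Under the DG measure, the law of $\theta=2\pi h/q\bmod2\pi$ is the clock law multiplied by $\sum_{h\mapsto\theta}\prod_ep(\nabla h_e)$. The Fourier coefficients of this factor are values of the Fourier transform of $\prod_ep(\nabla h_e)$, so they are nonnegative. Lemma~\ref{le.ineq}(iii) applies.
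\end{proof}

We need decay of this expectation throughout the rough phase, whereas (R2) only controls a variance.

\begin{lemma}\label{le.rough}
There are absolute constants $c_1,t_1,C>0$ such that $\mathbb E_{n,\lambda}\cos(th_0)\le Cn^{-c_1t^2/\lambda}$ whenever $\lambda\le\lr$ and $0<t\le t_1\sqrt\lambda$.
\end{lemma}

\begin{proof}
First let $\lambda=\lr$, and put $f_n=\mathbb E_{n,\lambda}\cos(\pi h_0/2)$, which is nonincreasing in $n$. Take $n=Dm$, with a large integer $D$ to be fixed. We use reflection clusters for $b=h-1$, as in Ref.~\cite{LO}. An edge $uv$ with $b_ub_v>0$ is open with probability $1-e^{-2\lambda b_ub_v}$, and all other edges are closed. A closed edge then has weight $\exp[-\lambda(|b_u|+|b_v|)^2/2]$.

Let $\mathcal C$ be the cluster of the boundary. On it, $b<0$. Given $\mathcal C$ and its heights, the remaining $b_v$ form a DG model pinned to zero on $\mathcal C$, with extra factors $e^{-\lambda|b_u||b_v|}$ for neighbors $u\in\mathcal C$. As functions of $b_v$, these factors are even and positive definite.

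Let $\mathcal X$ be the event that $\mathcal C$ meets $\Lambda_m$. Outside $\mathcal X$, the conditional mean of $\cos(\pi h_0/2)=-\sin(\pi b_0/2)$ vanishes by symmetry. The event $\mathcal X$ depends only on heights and edges outside $\Lambda_{m-1}$. So Lemma~\ref{le.ineq}(iv) gives
\begin{equation}
f_{Dm}\le P(\mathcal X)\,f_{m-1}.
\label{eq.rec}
\end{equation}

We now bound $P(\mathcal X)$ away from one. We have $H_m-1\le Y$, where $Y$ is the average of $b\,1_{\mathcal C^c}$ over $\Lambda_m\setminus\Lambda_{m-1}$. By Lemma~\ref{le.ineq}(iii), the conditional variance of $Y$ is at most that for a real Gaussian field pinned on $\mathcal C$. The latter is $\lambda^{-1}\sup_\psi H_m(\psi)^2/|\nabla\psi|^2$, over $\psi$ vanishing on $\mathcal C$. On $\mathcal X$, such a $\psi$ has a zero on every ring $\Lambda_\rho\setminus\Lambda_{\rho-1}$ with $m<\rho\le2m$. One of these rings carries at most a fraction $1/m$ of $|\nabla\psi|^2$, and on it $H_\rho(\psi)^2\le16|\nabla\psi|^2$. The discrete trace inequality gives $[H_\rho(\psi)-H_m(\psi)]^2\le C|\nabla\psi|^2$. The conditional variance is therefore bounded by an absolute constant, and
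\[
P(H_m\ge1+s,\ \mathcal X)\le C/s^2\qquad(s>0).
\]
On the other hand, (R2) gives $\sigma^2={\rm Var}\,H_m\ge c\ln D$ and $\mathbb E H_m^4\le C\ln^2D$. By symmetry and the Paley-Zygmund inequality, $P(H_m\ge\sigma/2)\ge c'$, with $c'>0$ independent of $D$. For large $D$ it follows that $P(\mathcal X)\le1-c'/2$ for all large $m$. Iterating (\ref{eq.rec}) gives $f_n\le Cn^{-c}$.

Now put $E(t)=-\ln\mathbb E_{n,\lambda}\cos(th_0)$ and $k=\lfloor\pi/2t\rfloor$. By Lemma~\ref{le.ineq}(ii),
\[
c\ln n-C\le E(\pi/2)\le2E(kt)+2E(\pi/2-kt)\le2k^2E(t)+t^2\,{\rm Var}\,h_0 .
\]
Since ${\rm Var}\,h_0\le C\ln(2n)$, this proves the lemma for $\lambda=\lr$ and small $t$.

For $\lambda<\lr$, restrict the heights to multiples of $r=\lfloor\sqrt{\lr/\lambda}\rfloor$. By Lemma~\ref{le.ineq}(iii),
\[
\mathbb E_{n,\lambda}\cos(th_0)\le\mathbb E_{n,r^2\lambda}\cos(rth_0)\le\mathbb E_{n,\lr}\cos(rth_0).
\]
As $\lr/4\le r^2\lambda\le\lr$, the general case follows.
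\end{proof}

\begin{proof}[Proof of Theorems~\ref{th.lines}(c) and~\ref{th.phases}(b)]
Let $\kappa<\lambda\le\lr$. For large $q$ and $J\le\kappa q^2/4\pi^2$, Eqs.~(\ref{eq.sandwich}) and (\ref{eq.GM}) and Lemmas~\ref{le.clockDG} and~\ref{le.rough} give
\begin{equation}
G_1(x)\le\sqrt{Q(x)}\le C|x|^{-4\pi^2c_1/(\lambda q^2)}\qquad\text{for all }K.
\label{eq.decay}
\end{equation}
Taking $\lambda=2\kappa$ small, and using Proposition~\ref{pr.upper} for $\eta_q^->0$, proves Theorem~\ref{th.phases}(b).

In Theorem~\ref{th.lines}(c) we have $J=\kappa q^2/4\pi^2$, $K\to\infty$ and $\Gamma/(q^2K)\to1$. Proposition~\ref{pr.upper} and (\ref{eq.xy}) give $2\pi K\eta_q^\pm\to1$. Equations (\ref{eq.decay}) and (\ref{eq.xy}) give (\ref{eq.above}), with $c_0=2\pi c_1$.

It remains to prove (\ref{eq.below}). Let $\kappa>\lr$, and choose $\delta\in(0,1)$ so small that $\lambda'=\kappa(1-\delta+\delta/40)>\lr$. Apply Proposition~\ref{pr.lower} with $z=\delta J$, so that its last term is $o(q^{-2})$. In the variables $\zeta=q\xi/2\pi$, circulations lie in $q\Z$ and the weight is proportional to
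\[
\exp\Big\{-\frac{\delta\kappa}{80}\zeta^2-(1-\delta)J\Big[1-\cos\frac{2\pi\zeta}q\Big]+K\cos2\pi\zeta\Big\}.
\]
Lowering $K$ to a fixed value $K_0$ can only increase $v_\ell$. Let $q\to\infty$ at fixed $\ell$. The middle term is nonpositive and tends to $-(1-\delta)\kappa\zeta^2/2$. The first term provides dominated convergence and suppresses nonzero circulations. Letting $K_0\to\infty$ next makes $\zeta$ an integer gradient. The limit is the DG model with coupling $\lambda'$ on a free $\ell\times\ell$ block, together with $2\ell$ independent dangling edges.

Fourier expansion of the Villain model in $[0,\ell]^2$ with fixed boundary angles, at inverse temperature $1/\lambda'$, gives exactly this DG model on the faces. The twist couples to the sum of the height differences in one direction. The variance of that sum is therefore $B^{\rm Vil}_\ell$. Letting $n\to\infty$ in Proposition~\ref{pr.lower}, we obtain
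\begin{equation}
\limsup_{q\to\infty}q^2\eta_1^+\le2\pi\,\frac{B_\ell^{\rm Vil}+\ell/\lambda'}{\ell^2}.
\label{eq.villain}
\end{equation}
By (R2) and Lemma~\ref{le.zero}, the right side tends to zero as $\ell\to\infty$.
\end{proof}

Finally, we show that $Q$ orders at finite $q$. We adapt the two-replica Peierls argument that Garban and Sep\'ulveda~\cite{GS} introduced for the Gaussian free field.

\begin{proof}[Proof of the bound on $Q$ in Theorem~\ref{th.phases}(c)]
For a set $S$ of $n$ edges, let $Z'$ be the partition function with $J$ halved on $S$. Restore these couplings one at a time. Each step multiplies the partition function by a mean of $e^{(J/2)\cos\nabla\theta_e}$. By Lemma~\ref{le.ineq}(iii), this mean is at least its value $I_0(J)/I_0(J/2)$ for an isolated edge. Hence
\begin{equation}
\Big\langle\exp\Big[\frac J2\sum_{e\in S}(1-\cos\nabla\theta_e)\Big]\Big\rangle=e^{Jn/2}\frac{Z'}{Z}\le\left[\frac{e^{J/2}I_0(J/2)}{I_0(J)}\right]^n\le2^n .
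\label{eq.peierls}
\end{equation}
The last step follows from the integral defining $I_0$, since $1-\cos(\phi/2)\le(1-\cos\phi)/2$ on $[0,\pi]$.

Let $\theta$ and $\theta'$ be independent samples given $\varphi$. Their difference $\omega$ is a multiple of $2\pi/q$ at each site, and $Q(x)=\av{\cos(\omega_0-\omega_x)}\ge1-2P(\omega_0\ne\omega_x)$. If $\omega_0\ne\omega_x$, there is a contour separating $0$ from $x$ on each edge of which one replica has angle difference at least $\pi/q$. Note that $1-\cos(\pi/q)\ge2/q^2$. For a contour of length $n$, the sum in (\ref{eq.peierls}) is thus at least $n/q^2$ for one replica. This has probability at most $2\cdot2^ne^{-Jn/2q^2}\le2(2e^{-3})^n$.

At most $2n3^n$ closed contours of length $n$ surround $0$ or $x$. Contours that reach the boundary must cross a fixed path from $0$ to $x$, so their contribution vanishes as the box grows. Thus $P(\omega_0\ne\omega_x)\le4\sum_{n\ge4}n(6e^{-3})^n+o(1)$, which is below $1/4$ for large boxes.
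\end{proof}

For large $q$, then, order relative to the nematic frame sets in only at $J$ of order $q^2$. By (\ref{eq.decay}) it is absent on both sides of the {\bf N}-{\bf F}$_2$ line. This is contrary to the picture in which the spins select a half-plane there through an Ising transition.

\subsection{3d}
\label{sec.3d}

In 3d the same inequalities constrain true long range order. On a periodic box of side $L$, let $m_k=L^{-3}|\sum_xe^{ik\theta_x}|$ be the order parameters measured in Ref.~\cite{CLA}.

\begin{theorem}\label{th.3d}
Let $d=3$.

(a) For all $q$, $J$, $K$ and $L$, $\av{m_k^2}\ge\av{m_1^2}^{k^2}$. If $J>0.506$, then along even $L$,
\[
\liminf_{L\to\infty}\av{m_k^2}\ge(1-0.506/J)^{k^2}\qquad\text{for every }k\ge1.
\]

(b) If the XY model has exponential decay at coupling $J$, then so does $G_1$, for all large $q$ and all $K$. If the XY model has long range order at coupling $J$, then so do $Q$ and every $G_k$, for all $q$ and $K$.
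\end{theorem}

\begin{proof}
Since $\av{m_k^2}$ is the spatial average of $G_k$ on the torus, the first claim follows from (\ref{eq.sandwich}) and Jensen's inequality. For the XY model, the infrared bound~\cite{FSS} gives $\liminf\av{m_1^2}\ge1-I/J$, where
\[
I=\int_{[-\pi,\pi]^3}\frac{d^3p}{(2\pi)^3}\,\frac1{\sum_i(1-\cos p_i)}=0.5054\ldots
\]
Together with $G_1\ge G^{\rm XY}_J$, this proves (a). The proof of Theorem~\ref{th.lines}(a) gives the first half of (b), and (\ref{eq.sandwich}) gives the second.
\end{proof}

Part (b) explains why {\bf F}$_2$ is not seen in 3d: $Q$ is ordered as soon as the ordinary XY model is. With the XY critical temperature $2.202$, it also suggests $T=2.202\,\Delta$ for the onset of magnetic order. This gives $0.771$, $0.88$ and $1.32$ at $\Delta=0.35$, $0.4$ and $0.6$, which are the values reported for $q=8$ in Ref.~\cite{CLA}.

Part (a) bears on the {\bf F}$_1$-{\bf F}$_0$ feature found there at $\Delta=0.6$ and $T\simeq0.881$. At a 3dXY critical point with order parameter $m_8$, $\av{m_8^2}$ would vanish as $L\to\infty$. Instead it stays positive for all $T<1.18$, so $m_8$ is ordered on both sides of the feature. The apparent scaling has a natural explanation. By (\ref{eq.equi}), at fixed $L$ and large $q$ the field $\varphi$ becomes an independent XY model with coupling $K$, whose critical point is at $T=2.202\,(1-\Delta)=0.881$.

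\section{Conclusions}
\label{sec.concl}

For large $q$ the ferromagnetic phase of the 2d model does split. The phase {\bf F}$_2$ has algebraic magnetic and nematic correlations with $\eta_q<q^2\eta_1$, while the single spin wave relation is recovered as $T\to0$. The boundaries converge to the three lines (\ref{eq.lines}). This proves the limiting position $\Delta=1/2$ of their crossing and the $q^{-2}$ law observed in Ref.~\cite{CLA}, and identifies the coefficient of that law. It also shows that the {\bf F}$_1$-{\bf F}$_2$ line becomes a sharp roughening transition, across which $q^2\eta_1$ jumps.

Several questions are not settled here. The jumps in Theorem~\ref{th.lines} concern the limit $q\to\infty$, and we do not determine the singularities at fixed $q$. The onset of $Q$ does occur at finite $q$, but $Q$ is nonlocal, so this alone does not imply a singular free energy. The threshold $q_0$ in Theorem~\ref{th.phases}(b) is not explicit. For $q=8$, Eqs.~(\ref{eq.sandwich}) and (\ref{eq.xy}) give an unlocked phase at large $K$ only on the assumption that the 8-state clock model has power law decay at some $J\ge\bc$. Along the {\bf F}$_1$-{\bf F}$_0$ line we have excluded the proposed ordering of $m_8$. We expect a crossover there, but have not proved analyticity.

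It would also be interesting to find the size of the jump. The preprint~\cite{OAIheight} obtains $B^{\rm Vil}_\ell/\ell^2\to2/\pi$ at the roughening point. Inserted in (\ref{eq.villain}), this value corresponds to $\eta_1=4/q^2$, the exponent predicted for the lower transition of the clock model~\cite{JKKN}. We conjecture that this upper bound is attained.

\end{document}
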